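\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\title{The optimal scaling in the universality of the Hurwitz zeta-function on the line $\operatorname{Re}(s)=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\maketitle

\begin{abstract}
Let $0<\alpha<1$, $\alpha\neq\frac12$. Andersson proved that the rescaled shifts $\zeta(1+it+\delta s,\alpha)$ approximate a given analytic function on a compact set $K$ when $\delta$ is small, where $K$ must lie in $\Re(s)>0$ if $\alpha$ is algebraic irrational. We remove this restriction and find how small $\delta$ has to be. For a polynomial of degree $m$, and any $K$ containing a continuum in $\Re(s)\ge0$, the logarithm of the least possible error has the exact order $-\delta^{-\theta/(m+\theta)}$. Here $\theta=1$ for irrational $\alpha$, and $\theta\in[\frac12,\frac23]$ is an explicit function of the denominator for rational $\alpha$. For irrational $\alpha$ we obtain two-sided bounds for every target function.
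\end{abstract}

\tableofcontents

\section{Introduction and main results}

Let $0<\alpha<1$, $\alpha\ne\frac12$, and let $\zeta(s,\alpha)=\sum_{n\ge0}(n+\alpha)^{-s}$ be the Hurwitz zeta-function. Suppose that $K$ is compact with connected complement, that $f$ is continuous on $K$ and analytic in its interior, and that $\varepsilon>0$. Andersson \cite[Theorem 1]{A1} proved that
\begin{equation}\label{univ}
\liminf_{T\to\infty}\frac1T\operatorname{meas}\Big\{t\in[0,T]:\max_{s\in K}|\zeta(1+it+\delta s,\alpha)-f(s)|<\varepsilon\Big\}>0
\end{equation}
for all $0<\delta\le\delta_0$. For algebraic irrational $\alpha$ he assumes that $K\subset\{\Re(s)>0\}$, and he gives no estimate for $\delta_0$. In this paper we remove the assumption and find the size of $\delta_0$.

For any compact $K$ and any continuous $f$ on $K$, let $E_\delta(f,K)$ be the infimum of the $\varepsilon$ for which \eqref{univ} holds. Our lower bounds apply also to
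\[
E^*_\delta(f,K)=\liminf_{t\to\infty}\max_{s\in K}|\zeta(1+it+\delta s,\alpha)-f(s)|\le E_\delta(f,K).
\]
Put $\theta=1$ if $\alpha$ is irrational. If $\alpha=a/q$ in lowest terms, put
\[
\theta=\max_k\theta_k,\qquad \theta_k=\frac1k\sum_{j=0}^{k-1}\Big|\cos\frac{\pi j}k\Big|,
\]
where $k$ runs over the orders of the non-principal characters modulo $q$. Then $\frac12\le\theta\le\frac23$. For instance $\theta=\frac12$ if $q\mid24$, $\theta=(1+\sqrt2)/4$ if $q=5$, and $\theta=\frac23$ if $3\mid\varphi(q)$. By a continuum we mean a compact connected set with more than one point.

\begin{thm}\label{th1}
Let $0<\alpha<1$, $\alpha\neq\frac12$, and let $K\subset\C$ be compact.
\begin{enumerate}
\item[(a)] If $K$ has connected complement and $f$ is continuous on $K$ and analytic in its interior, then $E_\delta(f,K)\to0$ as $\delta\to0$.
\item[(b)] Let $f$ be a polynomial of degree $m$, with $m=0$ if $f=0$, and let $K$ contain a continuum lying in $\Re(s)\ge0$. There are $c,C>0$, depending on $\alpha,f,K$, such that for all small $\delta$
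\[
\exp\big(-C\delta^{-\theta/(m+\theta)}\big)\le E^*_\delta(f,K)\le E_\delta(f,K)\le\exp\big(-c\delta^{-\theta/(m+\theta)}\big).
\]
The upper bound holds for every compact $K$.
\end{enumerate}
\end{thm}

In the situation of (b), the largest admissible $\delta_0$ therefore satisfies
\[
\delta_0\asymp\big(\log(1/\varepsilon)\big)^{-1-m/\theta}\qquad(\varepsilon\to0).
\]
The lower bound needs some condition on $K$, since Bagchi \cite{Bagchi} and Gonek \cite{Gonek} showed that no scaling is required inside the critical strip when $\alpha$ is rational or transcendental. Gonek conjectured the same for algebraic irrational $\alpha$. See Sourmelidis--Steuding \cite{SS} and Mine \cite{Mine} for results which allow exceptional parameters depending on $f$ and $\varepsilon$. Our subject is the line $\Re(s)=1$, where scaling cannot be avoided. Indeed Andersson \cite[Theorem 29]{A2} proved that $\int_T^{T+\delta}|\zeta(1+it,\alpha)|\,dt\ge\delta^{7/(6\delta)}10^{-9/\delta}$ for $\delta\le0.05$. For fixed $\alpha$ we remove the factor $\log(1/\delta)$ from the exponent and show that the result is sharp.

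\begin{cor}\label{cor}
Let $0<\alpha<1$, $\alpha\ne\frac12$. There are $c,C>0$ such that for all small $\delta$
\[
e^{-C/\delta}\le\inf_T\int_T^{T+\delta}|\zeta(1+it,\alpha)|\,dt\le e^{-c/\delta}.
\]
\end{cor}

For the Riemann zeta-function, by contrast, this infimum has order $\delta^2$ \cite{A3}.

For irrational $\alpha$ we can treat every $f$ and every $K$. Let $\cL(M)$ be the set of functions $\int_0^\infty g(x)e^{-sx}dx$, where $g$ is measurable with compact support and $|g|\le M$. Let $\dist_K$ denote distance in the maximum norm on $K$.

\begin{thm}\label{th2}
Let $0<\alpha<1$ be irrational. There is a number $0<\kappa\le1$, with $\kappa=1$ if $\alpha$ is transcendental, with the following property. Given $R>0$ and $0<\eta<\kappa$ there exists $c>0$ such that
\[
\dist_K\Big(f,\cL\Big(\frac{1+\eta}\delta\Big)\Big)-e^{-c/\delta}\le E^*_\delta(f,K)\le E_\delta(f,K)\le\dist_K\Big(f,\cL\Big(\frac{\kappa-\eta}\delta\Big)\Big)+e^{-c/\delta}
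\]
for all $0<\delta\le c$, all compact $K\subset\{|s|\le R\}$ and all continuous $f$ on $K$.
\end{thm}

Thus the best error is given by an extremal problem with no arithmetic in it, up to an exponentially small term and a bounded factor in $\delta$. The case $f=0$ shows that the term $e^{-c/\delta}$ in the upper bound is needed. We do not know whether $\kappa=1$ is possible for algebraic $\alpha$, and we do not determine the best constants $c,C$ in Theorem \ref{th1}.

Finally we consider the Lerch zeta-function $L(\lambda,\alpha,s)=\sum_{n\ge0}e^{2\pi i\lambda n}(n+\alpha)^{-s}$. The case of rational $\alpha$ and irrational $\lambda$ was left open in \cite{A1}, and there the answer is negative.

\begin{thm}\label{th3}
Let $0<\alpha,\lambda<1$. If $\alpha$ is irrational, then Theorems \ref{th1} and \ref{th2} hold for $L(\lambda,\alpha,s)$. If $\alpha$ is rational and $\lambda$ is irrational, then Theorem \ref{th1}(a) fails for $L(\lambda,\alpha,s)$, with $K=\{|s-1|\le\frac12\}$ and a linear function $f$.
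\end{thm}

Several ideas below come from earlier work. The use of Laplace transforms and of Cassels' lemma \cite{Cassels} in this problem is from \cite{A1}. The random model and the duality with entire functions of exponential type go back to Bagchi \cite{Bagchi}; see also \cite{A4} for approximation with bounded coefficients. Lemma \ref{entire} is related to the sampling theorem of Duffin and Schaeffer \cite{DS}, and quadratically spaced nodes were used to obtain exponential accuracy by G\"unt\"urk \cite{Gun}. Inequality \eqref{repel} is a case of the repulsion principle for characters, as in Balog--Granville--Soundararajan \cite[Section 3]{BGS}.

\section{Proof of the universality theorems}\label{sec2}

We write $\gamma_n=n+\alpha$ and $\|h\|_\rho=\max_{|z|\le\rho}|h(z)|$. Let $\cH(\rho,B)$ be the set of analytic functions on $|z|<\rho$ bounded by $B$. It is compact under locally uniform convergence. All constants may depend on $\alpha$. The letter $c$ denotes a small positive constant, which may be decreased from line to line. In particular, for $\delta\le c$ a constant factor in front of $e^{-c/\delta}$ can be absorbed.

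Our first lemma is proved in section \ref{sec4}.

\begin{lem}\label{approx}
Given $\eta,\rho,B>0$ and $j_0\in\Z^+$ there is $c>0$ such that the following holds for $0<\delta\le c$. For $j\ge j_0$ let $\nu_j$ be any probability measure on $[j,j+1]$, and put $\beta_j(z)=\int e^{-zx}d\nu_j(x)$.
\begin{enumerate}
\item[(a)] There are continuous maps $a_j:\cH(\rho,B)\to\C$, all but finitely many identically zero, such that $|a_j(h)|\le\eta/j$ and $\|h-\sum_ja_j(h)\beta_j\|_\delta<e^{-c/\delta}$ for all $h$.
\item[(b)] If $G\in\cL(1)$, then $\|G-\sum_jg_j\beta_j\|_\delta<e^{-c/\delta}$ for some finite sum with $|g_j|\le1+\eta$.
\item[(c)] If $P(z)=\sum_{n\le N}b_n\gamma_n^{-1-z}$ with $|b_n|\le1$, then $\|P-G\|_\delta<e^{-c/\delta}$ for some $G\in\cL(1+\eta)$.
\end{enumerate}
\end{lem}

Let $\Gamma$ be the multiplicative group generated by the $\gamma_n$ if $\alpha$ is irrational, and let $\Gamma=\Q_{>0}$ otherwise. Let $\Omega$ be the compact group of homomorphisms from $\Gamma$ to the unit circle, with Haar probability measure $\mathbb P$. The $\omega(\gamma_n)$ are orthonormal, so by the Menshov--Rademacher theorem
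\[
F_\omega(z)=\sum_{n\ge0}\omega(\gamma_n)\gamma_n^{-1-z}
\]
converges locally uniformly in $\Re(z)>-\frac12$ for almost all $\omega$. The next lemma is standard (compare \cite[Theorem 3.1]{Mine}).

\begin{lem}\label{limit}
If $\delta\le\frac14$, $h$ is continuous and $\mathbb P(\|F_\omega-h\|_\delta<\varepsilon)>0$, then the set of $t\ge0$ with $\|\zeta(1+it+\cdot\,,\alpha)-h\|_\delta<\varepsilon$ has positive lower density.
\end{lem}

\begin{proof}
By Weyl's criterion the characters $\gamma\mapsto\gamma^{-it}$, $0\le t\le T$, become equidistributed in $\Omega$. So each fixed partial sum of $\zeta(1+it+z,\alpha)$ converges in distribution to that of $F_\omega$. The usual approximation by a finite sum \cite[Chapter 3]{LG} gives
\begin{equation}\label{afe}
\zeta(1+it+z,\alpha)=\sum_{n\le T}\gamma_n^{-1-it-z}+O(T^{-2/3})\qquad(T/2\le t\le T,\ |z|\le\tfrac13).
\end{equation}
By the mean value theorem of \cite{MV1} and Cauchy's formula on $|z|=\frac13$, the mean square over $[T/2,T]$ of the norm $\|\cdot\|_{1/4}$ of the terms $N<n\le T$ is $O(N^{-1/3})$. The same bound holds for the tail of $F_\omega$. Hence the shifts converge in distribution to $F_\omega$ in this norm. The event in question is open, so the portmanteau theorem applies.
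\end{proof}

\begin{lem}\label{phase}
Let $0<\eta<1$ and $V=\{|v|\le1-\eta\}$. There are $k\in\Z^+$ and continuous functions $\vartheta_l:V\to\R$, depending only on $l$ modulo $k$, such that
\begin{equation}\label{disc}
\sum_{l=1}^N e^{i\vartheta_l(v)}y_l^{-1-z}=v\sum_{l=1}^Ny_l^{-1-z}+O\big(ky_1^{-1/2}\big)
\end{equation}
whenever $1\le y_1<\dots<y_N$, $v\in V$ and $|z|\le\frac14$.
\end{lem}

\begin{proof}
For $|w|<1$ we have
\[
\Phi(w):=\frac1k\sum_{u^k=1}\frac{w+u}{1+\bar wu}=w+(1-|w|^2)\frac{(-\bar w)^{k-1}}{1-(-\bar w)^k}.
\]
If $k$ is large, then on $|w|\le1-\eta/2$ the last term has modulus at most $\eta/2$ and Lipschitz constant at most $\frac12$. By the contraction principle $\Phi$ has a continuous right inverse $w(v)$ on $V$. The $k$ numbers $(w+u)/(1+\bar wu)$ are unimodular, and we let $\vartheta_1(v),\dots,\vartheta_k(v)$ be continuous choices of their arguments. The partial sums of $e^{i\vartheta_l(v)}-v$ are then at most $2k$ in modulus, and \eqref{disc} follows by partial summation.
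\end{proof}

For irrational $\alpha$ we need the following strengthening of Cassels' lemma, proved in section \ref{sec5}. Put $I_j=\{n:j<\log\gamma_n\le j+1\}$.

\begin{lem}\label{cassels}
Let $\alpha$ be irrational. There are $j_0\ge2$, a set $A=\bigcup_{j\ge j_0}A_j$ with $A_j\subset I_j$, and homomorphisms $e_n:\Gamma\to(\Q,+)$ for $n\in A$, with the following properties.
\begin{enumerate}
\item[(i)] If $w_j=\sum_{n\in A_j}\gamma_n^{-1}$, then $\kappa:=\liminf w_j>0$. If $\alpha$ is transcendental then $\kappa=1$.
\item[(ii)] For $n,l\in A$ we have $e_n(\gamma_l)=1$ if $n=l$, and $e_n(\gamma_l)=0$ otherwise.
\item[(iii)] For $M\ge2$ there is a positive integer $D\ll\sqrt{\log M}$ such that for all $m\le M$ the numbers $De_n(\gamma_m)$ are integers and $\sum_n|e_n(\gamma_m)|\log n\ll\log M$.
\item[(iv)] Each coset of the group generated by $\{\gamma_n:n\in A\}$ contains $O(M^{1-1/1000})$ of the numbers $\gamma_m$ with $m\le M$, $m\notin A$, uniformly in the coset.
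\end{enumerate}
\end{lem}

\noindent{\em Proof of Theorem \ref{th2}.}
A function $G(z)$ lies in $\cL(M)$ if and only if $G(\delta s)$ lies in $\cL(M/\delta)$. The lower bound therefore follows from \eqref{afe} with $T=t$ and Lemma \ref{approx}(c) with $R\delta$ in place of $\delta$. For the upper bound, by Lemma \ref{limit} it is enough to show that for each $0<\eta<\kappa/4$ there is $c>0$ with
\begin{equation}\label{goal}
\mathbb P\big(\|F_\omega-G\|_\delta<2e^{-c/\delta}\big)>0\qquad(G\in\cL(\kappa-4\eta),\ 0<\delta\le c).
\end{equation}
Discarding finitely many $A_j$, which does not affect Lemma \ref{cassels}, we may assume that $w_j\ge\kappa-\eta$ for all $j\ge j_0$. Take $k$, $V$ and $\vartheta_l$ from Lemma \ref{phase}.

\smallskip
{\em Coordinates on $\Omega$.} For $J\ge j_0$ let $A^J=\bigcup_{j\le J}A_j$ and let $H$ be the group generated by $\{\gamma_n:n\in A^J\}$. Let $\xi$ be a Haar-random character of $\Gamma/H$. For $\tau\in\R^{A^J}$ define $\chi_\tau\in\Omega$ by
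\[
\chi_\tau(\gamma)=\exp\Big(i\sum_{n\in A^J}e_n(\gamma)\tau_n\Big).
\]
By (ii), $\xi\chi_\tau(\gamma_n)=e^{i\tau_n}$ for $n\in A^J$. If $\tau$ is independent of $\xi$ and uniform on a translate of $[0,2\pi)^{A^J}$, then $\xi\chi_\tau$ has law $\mathbb P$. Indeed $\xi\chi_\tau(\gamma)$ has mean zero in $\xi$ if $\gamma\notin H$, and mean zero in $\tau$ if $\gamma\in H\setminus\{1\}$.

For a vector $v=(v_j)_{j_0\le j\le J}$ with entries in $V$, put $\tau_n(v)=\vartheta_l(v_j)$ when $n$ is the $l$-th element of $A_j$.

\smallskip
{\em The remaining terms.} We bound the terms outside $A^J$ for all $v$ at once. Let $\rho=10^{-4}$, and for $M=1,2,4,\dots$ put
\[
S_M(\xi,\tau;z)=\sum_{M\le m<2M,\ m\notin A^J}\xi\chi_\tau(\gamma_m)\gamma_m^{-1-z}.
\]
The mean of $\xi(\gamma_m)\overline{\xi(\gamma_{m'})}$ vanishes unless $\gamma_m/\gamma_{m'}\in H$. By (ii), a coset of $H$ contains at most one $\gamma_m$ with $m\in A\setminus A^J$. So by (iv) there are $O(M^{2-10\rho})$ such pairs $(m,m')$. Suppose that the $m$ are divided into $N$ classes, and that $\chi_\tau(\gamma_m)$ is constant on each class for every $\tau$ in a set $\mathcal T$. The Cauchy--Schwarz inequality over the classes and Cauchy's formula on $|z|=2\rho$ give
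\begin{equation}\label{moment}
\mathbb E\sup_{\tau\in\mathcal T}\|S_M(\xi,\tau;\cdot)\|_\rho^2\ll NM^{-2+4\rho}M^{2-10\rho}=NM^{-6\rho},
\end{equation}
uniformly in $J$. We use this twice, with $D$ given by (iii) for $2M$.

First classify $m$ by the vector $(e_n(\gamma_m))_{n\in A^J}$. By (iii), $N$ is bounded by a power of $\log 4M$, depending on $J$. So for almost all $\xi$ the series $\sum_MS_M$ converges uniformly for $\tau\in\R^{A^J}$ and $|z|\le\rho$. In particular its sum is continuous in $\tau$.

Next let $\mathcal T$ be the set of all $\tau(v)$. Classify $m$ by the integers $b_{j,l}=D\sum_ne_n(\gamma_m)$, $1\le l\le k$, where $n$ runs over the elements of $A_j$ whose rank is $l$ modulo $k$. By (iii) we have $\sum_{j,l}j|b_{j,l}|\le Z$ with $Z\asymp(\log2M)^{3/2}$. Taking $u=Z^{-1/2}$ we get
\[
N\le e^{uZ}\prod_{j\ge1}\Big(\sum_{b\in\Z}e^{-uj|b|}\Big)^k=e^{uZ+O(k/u)}=\exp\big(O((\log2M)^{3/4})\big),
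\]
now uniformly in $J$. Hence $\mathbb E\sup_v\sum_M\|S_M(\xi,\tau(v);\cdot)\|_\rho\ll1$, uniformly in $J$.

Put $\beta_j(z)=w_j^{-1}\sum_{n\in A_j}\gamma_n^{-1-z}$, which has the form required in Lemma \ref{approx}. By \eqref{disc} and Markov's inequality there is a constant $B$, independent of $J$, such that for a set of $\xi$ of probability at least $\frac12$ we have
\begin{equation}\label{split}
F_{\xi\chi_{\tau(v)}}=\sum_{j\le J}v_jw_j\beta_j+h_{\xi,v},\qquad h_{\xi,v}\in\cH(\rho,B),
\end{equation}
for all $v$, with $h_{\xi,v}$ continuous in $v$. Here $F$ is summed in dyadic blocks.

\smallskip
{\em A fixed point.} Take $c$ from Lemma \ref{approx} for these $\eta,\rho,B,j_0$, and let $\delta$ and $G$ be as in \eqref{goal}. Part (b) of that lemma approximates $G$ with coefficients $|g_j|\le(1+\eta)(\kappa-4\eta)\le\kappa-3\eta$, and part (a) gives maps $a_j$. Choose $J$ so that $g_j$ and $a_j$ vanish for $j>J$. Fix $\xi$ satisfying \eqref{split}. Since $\kappa-2\eta\le(1-\eta)(\kappa-\eta)$, the continuous map
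\[
v\longmapsto\Big(\frac{g_j-a_j(h_{\xi,v})}{w_j}\Big)_{j_0\le j\le J}
\]
sends $V^{J-j_0+1}$ into itself. By Brouwer's theorem it has a fixed point $v$, and there
\[
F_{\xi\chi_{\tau(v)}}-G=\Big(\sum_jg_j\beta_j-G\Big)+\Big(h_{\xi,v}-\sum_ja_j(h_{\xi,v})\beta_j\Big).
\]
So for a set of $\xi$ of positive probability, the open set of $\tau$ with $\|F_{\xi\chi_\tau}-G\|_\delta<2e^{-c/\delta}$ is not empty. By Fubini's theorem these pairs $(\xi,\tau)$ have positive measure over some translate of $[0,2\pi)^{A^J}$. This proves \eqref{goal}. \qed

\begin{lem}\label{local}
Let $0<\alpha<1$, $\alpha\ne\frac12$ and $B>0$. There is $c>0$ such that if $0<r\le1$, $0<\delta\le cr$ and $h\in\cH(r,Br^{-\theta})$, then
\[
\|\zeta(1+it+\cdot\,,\alpha)-h\|_\delta<r^{-\theta}e^{-cr/\delta}
\]
for a set of $t$ of positive lower density.
\end{lem}

\begin{proof}
{\bf $\alpha$ irrational.} Apply Lemma \ref{approx}(a) to $rh(rz)\in\cH(1,B)$, with $\nu_j$ Lebesgue measure, $\eta=\kappa/2$, and $\delta/r$ in place of $\delta$. The approximating sum $G_0$ lies in $\cL(\kappa/2)$. So does $G(z)=r^{-1}G_0(z/r)$, and $\|h-G\|_\delta<r^{-1}e^{-cr/\delta}$. Now apply Theorem \ref{th2} to $G(\delta s)$ on the unit disc.

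\smallskip
{\bf $\alpha=a/q$ rational.} Here $q\ge3$, and the $\omega(p)$ are independent and uniform on the circle. Almost surely
\[
F_\omega(z)=\frac{\overline{\omega(q)}q^{1+z}}{\varphi(q)}\sum_{\chi\bmod q}\overline{\chi(a)}\prod_p\Big(1-\frac{\omega(p)\chi(p)}{p^{1+z}}\Big)^{-1}\qquad(\Re(z)>-\tfrac12),
\]
since both sides converge there and agree for $\Re(z)>0$. If $\chi\overline{\chi'}$ has order $k\ge2$, then Mertens' theorem for progressions gives
\begin{equation}\label{mertens}
\sum_{p\le y}\frac{|\chi(p)+\chi'(p)|}p=2\theta_k\log\log y+O(1).
\end{equation}
For a reduced class $b$ modulo $q$, let $A_{b,j}$ be the set of primes $p\equiv b$ with $j<r\log p\le j+1$. By the prime number theorem for progressions there is $j_0>\log q$ such that $w_{b,j}:=\sum_{p\in A_{b,j}}1/p\gg1/j$ for $j\ge j_0$, uniformly in $r\le1$. Put $y=e^{j_0/r}$.

We first use the primes $p\le y$ to make two of the Euler products large. Let $\chi_1$ be principal and let $\chi_2$ have an order $k$ with $\theta_k=\theta$. Put $\omega(p)=1$ for $p\mid q$. For the other $p\le y$ let $\omega(p)$ be a square root of $\overline{\chi_2(p)}$ with non-negative real part. Then $\omega(p)\chi_1(p)$ and $\omega(p)\chi_2(p)$ both have real part $\frac12|1+\chi_2(p)|$. Put
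\[
P_\chi(z)=\frac{q^{1+z}}{\varphi(q)}\overline{\chi(a)}\prod_{p\le y}\Big(1-\frac{\omega(p)\chi(p)}{p^{1+z}}\Big)^{-1}.
\]
For $|z|<r/4$ we have $\log|P_\chi(z)|=\sum_{p\le y}\Re(\omega(p)\chi(p))/p+O(1)$. So \eqref{mertens} gives $|P_{\chi_1}|\asymp|P_{\chi_2}|\asymp r^{-\theta}$. It also gives $|P_{\chi_1}P_\chi|\ll r^{-2\theta}$ for $\chi\neq\chi_1$, so that $P_\chi\ll r^{-\theta}$ for all $\chi$. Thus $\tilde h=h-\sum_{\chi\ne\chi_1,\chi_2}P_\chi$ satisfies $|\tilde h|\le Cr^{-\theta}$ for a constant $C$. Define
\[
\psi_{\chi_1}=\log\frac{\tilde h+2Cr^{-\theta}}{P_{\chi_1}},\qquad\psi_{\chi_2}=\log\frac{-2Cr^{-\theta}}{P_{\chi_2}},\qquad\psi_\chi=0\ \text{ otherwise},
\]
with principal values at $z=0$. Then $\sum_\chi P_\chi e^{\psi_\chi}=h$. The real parts of the $\psi_\chi$ are $O(1)$, so $\psi_\chi=O(1)$ on $|z|\le r/8$ by the Borel--Carath\'eodory theorem. Put
\[
\Psi_b=\frac1{\varphi(q)}\sum_\chi\overline{\chi(b)}\psi_\chi,\qquad S_b(z)=\sum_{p>y}\ \sum_{n\ge1,\ p^n\equiv b}\frac{\omega(p)^n}{np^{n(1+z)}}.
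\]
We have $F_\omega=\sum_\chi P_\chi\exp(\sum_b\chi(b)S_b)$, so we want $S_b$ to be close to $\Psi_b$.

Use Lemma \ref{phase} with $\eta=\frac12$. Given $|v_{b,j}|\le\frac12$ for $j_0\le j\le J$, put $\omega(p)=e^{i\vartheta_l(v_{b,j})}$ when $p$ is the $l$-th element of $A_{b,j}$. By \eqref{disc}, the primes with $r\log p\le J+1$ contribute to $S_b(z)$ the amount
\[
\sum_{j\le J}v_{b,j}w_{b,j}\beta_{b,j}(z/r)+h_{b,v}(z),\qquad\beta_{b,j}(z)=w_{b,j}^{-1}\sum_{p\in A_{b,j}}p^{-1-rz}.
\]
Here $h_{b,v}$ includes the higher prime powers. It is continuous in $v$, and $\|h_{b,v}\|_{1/4}\ll1$ uniformly in $v,J,r$. So the functions $H_{b,v}(z)=(\Psi_b-h_{b,v})(rz)$ lie in a fixed set $\cH(\frac18,B')$. For each $b$, Lemma \ref{approx}(a) for the $\beta_{b,j}$, with $\delta/r$ in place of $\delta$, gives maps with $|a_{b,j}|\le w_{b,j}/2$. For every large $J$, Brouwer's theorem gives $v$ with $v_{b,j}=a_{b,j}(H_{b,v})/w_{b,j}$ for all $b,j$. The contribution above is then within $e^{-cr/\delta}$ of $\Psi_b$ on $|z|\le\delta$.

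If $J$ is large enough, then with positive probability the remaining primes contribute less than $e^{-cr/\delta}$ to every $S_b$ on this disc. On that event $\|F_\omega-h\|_\delta\ll r^{-\theta}e^{-cr/\delta}$. This bound persists when the finitely many prescribed $\omega(p)$ vary in small enough arcs. By independence it holds with positive probability, and Lemma \ref{limit} completes the proof.
\end{proof}

\noindent{\em Proof of Theorem \ref{th1}(a) and of the upper bounds.}
Let $K\subset\{|s|\le R\}$, let $f$ be a polynomial of degree $m$ and put $r=\delta^{m/(m+\theta)}$. Then $f(z/\delta)\ll(r/\delta)^m=r^{-\theta}$ for $|z|<r$. Lemma \ref{local}, with $R\delta$ in place of $\delta$, gives $E_\delta(f,K)\le(r/\delta)^me^{-cr/\delta}$. Since $r/\delta=\delta^{-\theta/(m+\theta)}$, this proves the upper bound in (b). Part (a) follows by Mergelyan's theorem. The case $f=0$, $K=[0,i]$ gives the upper bound in Corollary \ref{cor}. \qed

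\section{Proof of the lower bounds}\label{sec3}

\begin{lem}\label{prop}
Let $K$ be a continuum in $\Re(s)\ge0$. There is $c>0$ with the following property. Let $0<\delta\le c\rho$ and $0<\varepsilon\le1$, and let $G$ be analytic near the half-disc $|z|\le4\rho$, $\Re(z)\ge0$. If $|G(z)|\le X\rho/\Re(z)$ on the half-disc and $|G|\le X\varepsilon$ on $\delta K$, then
\[
G(z)\ll_KX\varepsilon^{c\delta/\rho}\qquad(|z-\rho|\le\rho/2).
\]
\end{lem}

\begin{proof}
We may assume $X=\rho=1$. There are $c_0>0$ and a continuum $K_0$ in $\Re(s)>0$, depending only on $K$, such that $G\ll\delta^{-1}\varepsilon^{c_0}$ on $\delta K_0$. If $K$ meets $\Re(s)>0$, we take a subcontinuum of $K$. Otherwise $K=[ia,ib]$. Then $\delta(s-ia)(s-ib)G(\delta s)$ is $O(\varepsilon)$ on $K$, and $O(1)$ on the other two sides of the equilateral triangle on $K$ in the right half-plane. By the two constants theorem we can take for $K_0$ a disc inside this triangle.

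On the disc $|z-2|<2$ we have $\Re(z)>|z|^2/4$, so $|z^2G(z)|\le4$. For small $\delta$ this disc contains $\delta K_0$, where $|z^2G(z)|\le4\varepsilon^{c_0}$. A continuum of diameter $d$ in the unit disc has harmonic measure $\gg d$ seen from the centre \cite{FRW}. After a M\"obius map of bounded distortion, it follows that $\delta K_0$ has harmonic measure $\gg\delta$ seen from any point with $|z-1|\le\frac12$. The two constants theorem gives the lemma.
\end{proof}

\noindent{\em Proof of the lower bounds in Theorem \ref{th1}(b) and Corollary \ref{cor}.}
Let $|t|>5$ and $0<\varepsilon<1$. Put
\[
F(z)=\zeta(1+it+z,\alpha),\qquad h(z)=f(z/\delta),\qquad G=F-h,
\]
and suppose that $|G|\le\varepsilon$ on $\delta K$. We have $F(z)\ll1/\Re(z)$ for $0<\Re(z)\le4$.

Let first $m=0$. The series $\sum b_n\gamma_n^{-1-z}$ with all $|b_n|=1$ form a compact set of functions on $|z-1|\le\frac12$, and none of them is constant. So the maximum of $|G|$ on this disc is $\gg1$. Lemma \ref{prop} with $\rho=1$ gives $\varepsilon^{c\delta}\gg1$, as required.

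For the corollary, let $I$ be the integral over $[t,t+\delta]$ and use $G(z)=\frac2\delta\int_0^{\delta/2}F(z+iy)\,dy$ instead. This is at most $2I/\delta$ on $[0,i\delta/2]$, and it equals $F+O(\delta)$ on $|z-1|\le\frac12$. So $2I/\delta\ge e^{-C/\delta}$. For $|t|\le5$ we have $I\gg\delta^C$, because the zeros of $\zeta(s,\alpha)$ have finite order.

Now let $m\ge1$. Let $W$ be a large constant, let $\delta$ be small in terms of $W$, and put $r=W\delta^{m/(m+\theta)}$. The implied constants below do not depend on $W$, $\delta$ or $t$. We have
\[
|h(r)|\asymp(r/\delta)^m\ge Wr^{-\theta}.
\]
With $c$ as in Lemma \ref{prop}, it is enough to derive a contradiction from $\varepsilon^{c\delta/r}\le1/W$.

\smallskip
{\bf $\alpha$ irrational.} Here $F(r)\ll1/r\ll|h(r)|/W$. Lemma \ref{prop} with $\rho=r$ and $X\asymp|h(r)|$ gives $G(r)\ll|h(r)|/W$ as well. This contradicts $h=F-G$.

\smallskip
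{\bf $\alpha=a/q$ rational.} Write $F=\sum_jL_j$, where
\[
L_j(z)=\varphi(q)^{-1}q^{1+it+z}\,\overline{\chi_j(a)}\,L(1+it+z,\chi_j)
\]
and the characters modulo $q$ are numbered so that $|L_1(r)|$ is largest. For $0<\rho\le\frac14$ put
\[
\ell_j(\rho)=\rho\frac{L_j'(\rho)}{L_j(\rho)},\qquad Q(\rho)=\max_{j\ge2}\Big|\frac{L_j(\rho)}{L_1(\rho)}\Big|.
\]
From $|L_j'/L_j(z)|\le1/\Re(z)+O(1)$ we get $|\ell_j(\rho)|\le1+O(\rho)$. Integrating first vertically and then horizontally, we also get $L_j(z)\ll|L_j(\rho)|\rho/\Re(z)$ for $|z|\le4\rho$, $\Re(z)>0$. The Euler products and \eqref{mertens} with $y=e^{1/\rho}$ give
\begin{equation}\label{repel}
L_1(\rho)L_j(\rho)\ll\rho^{-2\theta}\qquad(j\ge2).
\end{equation}

Suppose that $\rho\le r$, that $\delta/\rho$ is small and that $Q(\rho)\le1$. Lemma \ref{prop} with $X\asymp|L_1(\rho)|+|h(\rho)|$ gives $G\ll XW^{-r/\rho}$ on $|z-\rho|\le\rho/2$. Hence $h(\rho)\ll|L_1(\rho)|$, and on the same disc $L_1-h\ll|L_1(\rho)|(Q(\rho)+W^{-r/\rho})$. Since $\rho h'(\rho)=(m+O(\delta/\rho))h(\rho)$, Cauchy's estimate yields
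\begin{equation}\label{slope}
\ell_1(\rho)=m+O\big(Q(\rho)+W^{-r/\rho}+\delta/\rho\big).
\end{equation}
This applies at $\rho=r$. So $|L_1(r)|\gg|h(r)|\gg Wr^{-\theta}$, and \eqref{repel} gives $Q(r)\ll W^{-2}$. If $m\ge2$, then \eqref{slope} contradicts $|\ell_1(r)|\le1+O(r)$.

There remains the case $m=1$, where $\delta^{2/3}\le r\le W\delta^{1/2}$. Put $\psi(n)=\chi_1(n)n^{-it}$ and
\[
\Delta(\rho)=\rho\sum_n\Lambda(n)\big(1+\Re\psi(n)\big)n^{-1-\rho}.
\]
The function $\Delta(\rho)/\rho$ is decreasing, and
\begin{equation}\label{Delta}
\Re\ell_1(\rho)=1-\Delta(\rho)+O(\rho),\qquad|\ell_j(\rho)|\le\sqrt{2\Delta(\rho)}+O(\rho)\quad(j\ge2).
\end{equation}
For the second estimate write $\chi_j(n)n^{-it}=\chi_j\overline{\chi_1}(n)(1+\psi(n))-\chi_j\overline{\chi_1}(n)$, and use the Cauchy--Schwarz inequality, the bound $|1+\psi|^2\le2(1+\Re\psi)$ and the fact that $L(1,\chi_j\overline{\chi_1})\ne0$.

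If $\Delta<\frac1{100}$ throughout $[r,\delta^{0.49}]$, then \eqref{Delta} gives
\[
|L_1(\delta^{0.49})|\gg(r/\delta)(\delta^{0.49}/r)^{0.98}\ge\delta^{-1/2},
\]
against the trivial bound $O(\delta^{-0.49})$. So there is a least $R\in[r,\delta^{0.49}]$ with $\Delta(R)\ge\frac1{100}$. On $[r,R)$ we have $\Re(\ell_1+\ell_j)\ge\frac12$ for $j\geq2$. By \eqref{repel} and $2\theta\ge1$,
\[
|L_1(r)L_j(r)|\le(r/R)^{1/2}|L_1(R)L_j(R)|\ll(r/R)^{3/2}r^{-2\theta}.
\]
Put $\lambda=(r/R)^{1/6}$ and $\rho=\lambda r=\lambda^7R$. The last bound shows that $Q(r)\ll W^{-2}\lambda^9$, and hence $Q(\rho)\ll\lambda^{-2}Q(r)\ll W^{-2}\lambda^7$. Moreover
\[
W^{-r/\rho}=W^{-1/\lambda}\ll\lambda^7/W,\qquad\delta/\rho=\lambda^7\delta R^{4/3}r^{-7/3}\le\lambda^7\delta^{0.09},\qquad\rho\le\lambda^7\delta^{0.49}.
\]
So \eqref{slope} and \eqref{Delta} give $\Delta(\rho)\ll\lambda^7(W^{-1}+\delta^{0.09})$. But $\Delta(\rho)\ge\Delta(R)\rho/R\ge\lambda^7/100$, which is a contradiction. \qed

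\section{Entire functions of small type - Proof of Lemma \ref{approx}}\label{sec4}

Let $\mathcal E_\delta$ be the set of entire functions with $|\phi(w)|\le e^{\delta|w|}$. We write
\[
N_\rho(\phi)=\sum_{k\ge0}|\phi^{(k)}(0)|\rho^{-k},\qquad I(\phi)=\int_0^\infty|\phi(x)|\,dx,\qquad\nu_j(\phi)=\int\phi\,d\nu_j.
\]

\begin{lem}\label{entire}
Given $\eta,\rho>0$ and $j_0\in\Z^+$ there is $c>0$ such that for $0<\delta\le c$, $\phi\in\mathcal E_\delta$ and any probability measures $\nu_j$ on $[j,j+1]$,
\begin{align}
N_\rho(\phi)&\le\eta\sum_{j\ge j_0}|\nu_j(\phi)|/j+e^{-c/\delta},\label{e1}\\
I(\phi')&\le\eta I(\phi)+e^{-c/\delta},\label{e2}\\
I(\phi)&\le(1+\eta)\sum_{j\ge j_0}|\nu_j(\phi)|+e^{-c/\delta}.\label{e3}
\end{align}
\end{lem}

\begin{proof}
{\em Proof of \eqref{e1}.} Write $\phi=\phi_1+i\phi_2$, where $\phi_1,\phi_2\in\mathcal E_\delta$ are real on $\R$. Treating these separately, we may assume that $\phi$ is real on $\R$. Then $\nu_j(\phi)=\phi(x_j)$ for some $x_j\in[j,j+1]$.

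Fix an integer $L_0\ge\max(j_0,10,12/\rho)$ and a number $L_1>L_0$, and put $n=\lfloor1/(40L_1\delta)\rfloor$. We may assume $n\ge2$. Let $t_0=2$ and $t_k=k^2$ for $1\le k\le n$. For $L\in[L_0,L_1]$ we interpolate $\phi$ at the nodes $y_k=x_{\lfloor Lt_k\rfloor}$, which satisfy $|y_k-Lt_k|\le1$. Let $p_k$ be the Lagrange basis polynomials. The sums $\sum_i1/t_i$ and $\sum_{i\ne k}1/|t_k-t_i|$ are bounded, so
\[
|p_k(0)|=\prod_{i\ne k}\frac{y_i}{|y_k-y_i|}\ll\prod_{i\ne k}\frac{t_i}{|t_k-t_i|}\ll\frac1{(k+1)^2}
\]
with absolute constants. Indeed the last product is bounded for $k=0$, and for $k\ge1$ it equals
\[
\frac2{|k^2-2|}\cdot\frac{2(n!)^2}{(n-k)!\,(n+k)!}\le\frac4{|k^2-2|}.
\]
Also $|p_k(w)|\le|p_k(0)|\prod_i(1+|w|/y_i)\le|p_k(0)|e^{3|w|/L}\le|p_k(0)|e^{\rho|w|/4}$.

Put $Y=2Ln^2$, so that all $y_k\le Y$ and $10\delta Y\le n/2$. For $|w|\le Y$, Hermite's formula gives
\[
\Big|\phi(w)-\sum_k\phi(y_k)p_k(w)\Big|=\Big|\frac1{2\pi i}\oint_{|u|=10Y}\frac{\phi(u)}{u-w}\prod_k\frac{w-y_k}{u-y_k}\,du\Big|\le e^{n/2}\Big(\frac29\Big)^n\le e^{-n}.
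\]
For $|w|>Y$ and $\delta\le\rho/8$ we have $|\phi(w)|e^{-\rho|w|/4}\le e^{-\rho Y/8}\le e^{-n}$. Thus
\[
M:=\sup_{w\in\C}|\phi(w)|e^{-\rho|w|/4}\ll\sum_{k=0}^n\frac{|\phi(x_{\lfloor Lt_k\rfloor})|}{(k+1)^2}+e^{-n}.
\]
Now average over $L$ with the measure $dL/L$. For each $k$ the integral of $|\phi(x_{\lfloor Lt_k\rfloor})|$ is at most $S=\sum_{j\ge j_0}|\phi(x_j)|/j$. So $M\ll S/\log(L_1/L_0)+e^{-n}$. Cauchy's estimate on $|w|=4k/\rho$ gives $|\phi^{(k)}(0)|\le M(e\rho/4)^k$, so $N_\rho(\phi)\le4M$. Choosing $L_1$ large proves \eqref{e1}. When the $\nu_j$ are Lebesgue measure we get in particular
\begin{equation}\label{e4}
N_\rho(\phi)\le\eta I(\phi)+e^{-c/\delta}.
\end{equation}

{\em Proof of \eqref{e2}.} We may assume $I(\phi)<\infty$. Let $\phi_+$ and $\psi$ be $\phi$ and $\phi'$ on $(0,\infty)$, extended by zero. The Laplace transform of $\phi_+$ equals $\sum_k\phi^{(k)}(0)z^{-k-1}$ for $\Re(z)>\delta$. By analytic continuation and continuity this holds whenever $\Re(z)\ge0$ and $|z|>\delta$. As a distribution, $\psi$ is $\phi_+'$ minus a point mass $\phi(0)$ at the origin. So it is tempered, with the continuous Fourier transform
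\[
\widehat\psi(y)=iy\widehat{\phi_+}(y)-\phi(0),\qquad\text{which equals}\quad\sum_{k\ge1}\phi^{(k)}(0)(iy)^{-k}\quad\text{for }|y|>\delta.
\]
By dilation we can choose $\rho=\rho(\eta)$ and a Schwartz function $u$ with $\widehat u=1$ on $[-2\rho,2\rho]$ and $\int|u'|\le\eta/2$. Then $u*\psi=u'*\phi_+-\phi(0)u$ has $L^1$-norm at most $\frac\eta2I(\phi)+O_\eta(N_\rho(\phi))$. For $|y|\ge2\rho$ both $\widehat\psi$ and its derivative are $O_\eta(N_\rho(\phi)/|y|)$. So $(1-\widehat u)\widehat\psi$ and its derivative have $L^2$-norm $O_\eta(N_\rho(\phi))$. By Plancherel's theorem and the Cauchy--Schwarz inequality, $\psi-u*\psi$ has $L^1$-norm $O_\eta(N_\rho(\phi))$. Now \eqref{e2} follows from \eqref{e4} with a smaller $\eta$.

\smallskip
{\em Proof of \eqref{e3}.} We have $\int_j^{j+1}|\phi|\le|\nu_j(\phi)|+\int_j^{j+1}|\phi'|$ and $\int_0^{j_0}|\phi|\le e^{j_0}N_1(\phi)$. If $I(\phi)<\infty$, then \eqref{e3} follows by summing and using \eqref{e2} and \eqref{e4} with a smaller $\eta$.

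It remains to show that $\sum|\nu_j(\phi)|<\infty$ implies $I(\phi)<\infty$. As before we may assume that $\nu_j(\phi)=\phi(x_j)$. Let $\lambda_0\in[0,\delta]$ be the infimum of the $\lambda\geq0$ for which $e^{-\lambda x}\phi(x)$ is integrable on $(0,\infty)$. For $\lambda_0<\lambda\le2\delta$ and $k\ge0$, the function $(\lambda w)^ke^{-\lambda w}\phi(w)/k!$ lies in $\mathcal E_{5\delta}$, is integrable on $(0,\infty)$, and is at most $|\phi(x_j)|$ in modulus at $x_j$. By the case already proved, with point masses at the $x_j$, its $L^1$-norm is at most some $C$ independent of $k$ and $\lambda$. Summing with weights $2^{-k}$ gives
\[
\int_0^\infty e^{-\lambda x/2}|\phi(x)|\,dx\le2C.
\]
Letting $\lambda$ decrease to $\lambda_0$ shows first that $\lambda_0=0$, and then that $I(\phi)\le2C$.
\end{proof}

\noindent{\em Proof of Lemma \ref{approx}.}
Let $\mathcal C$ be a balanced convex set of continuous functions on $|z|\le\delta$. By the Hahn--Banach theorem, the distance from $h$ to $\mathcal C$ is the supremum of
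\[
\Big|\int h\,d\mu\Big|-\sup_{g\in\mathcal C}\Big|\int g\,d\mu\Big|
\]
over the complex measures $\mu$ on this disc of total variation at most one. For such $\mu$ the function $\phi(w)=\int e^{-zw}d\mu(z)$ lies in $\mathcal E_\delta$, and $\int\beta_j\,d\mu=\nu_j(\phi)$.

For $h\in\cH(\rho,B)$ the Taylor series gives $|\int h\,d\mu|\le BN_\rho(\phi)$. So \eqref{e1}, with $\eta/B$ in place of $\eta$, shows that each $h$ is approximated as in (a) by some finite sum. A given sum serves an open set of $h$. Finitely many of these open sets cover $\cH(\rho,B)$, and a partition of unity gives the continuous maps $a_j$.

For $G\in\cL(1)$ we have $|\int G\,d\mu|\le I(\phi)$, so (b) follows from \eqref{e3}.

In (c), the supremum over $\cL(1+\eta)$ is $(1+\eta)I(\phi)$. For $n\ge2$ the interval $[\log\gamma_{n-1},\log\gamma_n]$ lies in $(0,\infty)$ and has length between $1/\gamma_n$ and $1$. Hence
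\[
\Big|\int P\,d\mu\Big|\le\sum_n\frac{|\phi(\log\gamma_n)|}{\gamma_n}\le I(\phi)+I(\phi')+O(N_1(\phi)),
\]
where the last term covers $n=0,1$. Now (c) follows from \eqref{e2} and \eqref{e4}. \qed

\section{The irrational case - Proof of Lemma \ref{cassels}}\label{sec5}

If $\alpha$ is transcendental, then the $\gamma_n$ are free generators of $\Gamma$. We take $A_j=I_j$ for $j\ge2$ and let $e_n(\gamma)$ be the exponent of $\gamma_n$ in $\gamma$. All four properties are then clear.

Let $\alpha$ be algebraic of degree $d\ge2$, and let $\mathcal O$ be the ring of integers of $\Q(\alpha)$. Choose $q\in\Z^+$ with $q\alpha\in\mathcal O$, and put $\fa_n=q\gamma_n\mathcal O$ and $C_0=q\,[\mathcal O:\Z[q\alpha]]$. Then $N\fa_n\asymp(n+1)^d$. For every ideal $\fd$,
\begin{equation}\label{space}
\fd\mid\fa_n\ \text{ and }\ \fd\mid\fa_m\quad\Longrightarrow\quad N\fd\mid C_0(m-n).
\end{equation}
Indeed $q\alpha\equiv-qn$ modulo $\fd$, so $\Z$ and $\Z[q\alpha]$ have the same image in $\mathcal O/\fd$. The order of this image divides $q(m-n)$, and its index divides $[\mathcal O:\Z[q\alpha]]$.

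By \eqref{space}, a prime power $\fp^k$ divides $\fa_n$ for at most $|I_j|/N\fp^k+1$ of the $n\in I_j$, with an extra factor $C_0$ if $\fp\mid C_0$. Only exponents with $k\log N\fp\ll j$ occur. So for any finite set $\mathcal P$ of prime ideals,
\begin{equation}\label{cheb}
\frac1{|I_j|}\sum_{n\in I_j}\sum_{\fp\in\mathcal P}v_\fp(\fa_n)\log N\fp\le\sum_{\fp\in\mathcal P}\frac{\log N\fp}{N\fp}+O\big(1+|\mathcal P|je^{-j}\big).
\end{equation}
If $\mathcal P$ consists of all primes of norm at most $y$, the sum on the right is $\log y+O(1)$ and $|\mathcal P|\ll y/\log y$.

\smallskip
{\em Choice of $A$.} We begin with Chebyshev's argument, as Cassels does. Let $j$ be large. For $y=c_1je^j$, with $c_1$ a small constant, the right side of \eqref{cheb} is at most $1.1j$. Since $\log N\fa_n\ge2j-O(1)$, at most $56\%$ of the $\fa_n$ have all their prime factors of norm at most $y$. For $y=e^{j/20}$ the right side is $j/20+O(1)$, so the inner sum exceeds $j/2$ for at most $11\%$ of the $n$. Hence at least $30\%$ of the $n\in I_j$ have both of the following properties.
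\begin{enumerate}
\item[(P1)] $\fa_n$ has a prime factor $\fp_n$ with $N\fp_n>c_1je^j$.
\item[(P2)] The part of $\fa_n$ composed of primes of norm at most $e^{j/20}$ has norm at most $e^{j/2}$.
\end{enumerate}
Fix such a $\fp_n$ for each of these $n$. For large $j$ we have $N\fp_n>C_0e^{j+1}$, $\fp_n\nmid q$ and $v_{\fp_n}(\fa_n)\le d$. By \eqref{space}, if $\fp_n\mid\fa_m$ with $m\ne n$, then $m>e^{j+1}$ and $N\fp_n\le C_0m$. In particular the $\fp_n$ are distinct.

Put $\eta=10^{-5}(d!)^{-2}$. For $j\ge j_0$ we choose inductively a set $A_j$ of $\lceil c_2e^j\rceil$ elements $n\in I_j$ satisfying (P1), (P2) and
\begin{equation}\label{P3}
\sum_{l\in A,\ l\ne n}v_{\fp_l}(\fa_n)\log l\le\eta\log n.
\end{equation}
Only $l$ in earlier sets $A_i$ with $N\fp_l\le C_0e^{j+1}$ contribute here. There are $O(e^j/j)$ such primes, and $\log N\fp_l/N\fp_l\ll e^{-i}$ for $l\in A_i$. By \eqref{cheb} the mean over $I_j$ of the left side of \eqref{P3} is $O(c_2j+1)$. So if $c_2$ is small and $j_0$ is large, \eqref{P3} fails for at most $10\%$ of the $n\in I_j$, and the choice is possible. This gives (i).

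\smallskip
{\em The maps $e_n$.} For $\gamma\in\Gamma$ and $l\in A$ put $u_l(\gamma)=v_{\fp_l}(\gamma)/v_{\fp_l}(\gamma_l)$, which lies in $\frac1{d!}\Z$. On finitely supported vectors $x=(x_n)_{n\in A}$ define
\[
\|x\|=\sum_n|x_n|\log n,\qquad(Tx)_l=\sum_{n\ne l}x_nu_l(\gamma_n).
\]
By \eqref{P3} we have $\|Tx\|\le\eta\|x\|$, and if $x$ is supported on $\log n\le X$, then $Tx$ is supported on $\log l\le\eta X$. So
\[
e(\gamma)=(1+T)^{-1}u(\gamma)=\sum_{i\ge0}(-T)^iu(\gamma)
\]
is a finite sum, and its coordinates $e_n$ are homomorphisms. For $n\in A$, the vector $u(\gamma_n)$ is $1+T$ applied to the $n$-th unit vector. This gives (ii).

From now on $M$ may be assumed large. For $m\le M$ the vector $u(\gamma_m)$ is non-negative and supported on $l\le M$, and $\|u(\gamma_m)\|\le\log N\fa_m\le2d\log M$. The terms $T^iu(\gamma_m)$ vanish for $i>i_0=\lfloor\log\log M/\log(1/\eta)\rfloor$. So (iii) holds with $D=(d!)^{i_0+1}\le d!\sqrt{\log M}$. Moreover
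\begin{equation}\label{neg}
\sum_{n:\ e_n(\gamma_m)<0}|e_n(\gamma_m)|\log n\le\|e(\gamma_m)-u(\gamma_m)\|\le4\eta d\log M\le5\cdot10^{-5}\log M.
\end{equation}

{\em Proof of (iv).} Fix $m'\le M$ with $\gamma_{m'}$ in the coset, and let $S'=\{n:e_n(\gamma_{m'})\ne0\}$. Each $m$ to be counted satisfies
\begin{equation}\label{rel}
\gamma_m=\gamma_{m'}\prod_{n\in A,\ n\le M}\gamma_n^{k_n},\qquad k_n=e_n(\gamma_m)-e_n(\gamma_{m'})\in\Z.
\end{equation}
Let $S=\{n\notin S':k_n<0\}$. By \eqref{neg}, $\prod_{n\in S}n^2\le M^{1/10000}$. So the number of possible sets $S$ is at most $M^{1/10000}\prod_n(1+n^{-2})\ll M^{1/10000}$. As $\frac1{900}-\frac1{10000}>\frac1{1000}$, it is enough to show that each $S$ arises from $O(M^{1-1/900})$ values of $m$.

Fix $S$, and let $\cQ$ be the set of primes dividing $q\,\fa_{m'}\prod_{n\in S\cup S'}\fa_n$. By (iii) we have $\sum_{n\in S'}\log n\ll D\log M$, so $|\cQ|\le(\log M)^2$. Let $\fc_n$ be the largest divisor of $\fa_n$ with no prime factor in $\cQ$. Let $\mathcal C$ be the set of ideals consisting of $\cQ$ and of the $\fc_n\ne\mathcal O$ with $n\in A$, $n\le M$. By \eqref{rel}, $\fa_m$ is a product of elements of $\mathcal C$, with repetitions allowed. We claim that
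\begin{equation}\label{sparse}
\sum_{\fc\in\mathcal C}N\fc^{-0.995}\ll\sqrt{\log M}.
\end{equation}

There are $O(y)$ ideals of norm at most $y$, so any $Z$ distinct ideals contribute $O(Z^{0.005})$. With $Z\ll(\log M)^{100}$, this deals with $\cQ$, with the $\fc_n$ for which $\fp_n\in\cQ$, and with those for which $n\le(\log M)^{100}$. For the other $n\in A_j$ we have $N\fc_n\ge N\fp_n\ge e^j$ and $|\cQ|\ll e^{j/50}$. By \eqref{space}, the number of them for which $\fa_n$ has a prime factor in $\cQ$ of norm above $e^{j/20}$ is $O(|\cQ|e^{19j/20})=O(e^{0.97j})$. For the rest, (P2) gives $N\fc_n\gg e^{3j/2}$. These two groups contribute $O(e^{-0.025j})$ together, which is summable in $j$. This proves \eqref{sparse}.

It follows that the set $\mathcal D$ of all products of elements of $\mathcal C$ satisfies
\[
\sum_{\fd\in\mathcal D,\ N\fd>M^{1/4}}\frac1{N\fd}\le M^{-1/800}\prod_{\fc\in\mathcal C}\big(1-N\fc^{-0.995}\big)^{-1}\ll M^{-1/900}.
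\]
Let $m>\sqrt M$, so that $N\fa_m>M^{1/4}$. Then $\fa_m$ has a divisor $\fd\in\mathcal D$ with $N\fd>M^{1/4}$ such that either $N\fd\le M^{1/2}$ or $\fd\in\mathcal C$. By \eqref{space}, a given $\fd$ divides $\fa_m$ for at most $C_0M/N\fd+1$ integers $0\le m\le M$. If $N\fd\le M^{1/2}$, the term $1$ is absorbed by the first term. If $\fd=\fc_n$, it can be dropped, because $n$ is one of these integers and we count only $m\notin A$. The number of $m$ is therefore
\[
\ll\sqrt M+|\cQ|+M\sum_{\fd\in\mathcal D,\ N\fd>M^{1/4}}\frac1{N\fd}\ll M^{1-1/900}.
\]
This proves (iv). \qed

\section{Proof of Theorem \ref{th3}}

Let $\alpha$ be irrational, and insert the factor $e^{2\pi i\lambda n}$ in the $n$-th term of $F_\omega$. The analogue of \eqref{afe} holds with the sum taken over $n\le C_\lambda T$ \cite[Chapter 3]{LG}. This gives Lemma \ref{limit} and the lower bound in Theorem \ref{th2}. For the upper bound, replace $\tau_n(v)$ by $\tau_n(v)-2\pi\lambda n$. The terms with $n\in A^J$ are then unchanged. Each term of $S_M$ is multiplied by a unimodular constant independent of $\xi$ and $v$, which does not affect the proof of \eqref{moment}. So Theorem \ref{th2} holds, and Lemma \ref{local} follows as before. For irrational $\alpha$, section \ref{sec3} uses only that the coefficients are unimodular. Hence Theorem \ref{th1} holds too.

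Now let $\alpha=a/q$ and let $\lambda$ be irrational. Up to a unimodular factor independent of $z$, the function $L(\lambda,\alpha,1+it+z)$ equals $q^{1+z}\sum_mb_mm^{-1-z}$, where
\[
b_m=\frac1{\varphi(q)}\sum_{\chi\bmod q}\overline{\chi(a)}\chi(m)m^{-it}e^{2\pi im\lambda/q}.
\]
Let $Q\ge2$ be the denominator of a convergent of $\lambda/q$. Montgomery and Vaughan \cite[Corollary 1]{MV2} proved that, uniformly for multiplicative functions with $|g|\le1$,
\[
\sum_{m\le x}g(m)e^{2\pi im\lambda/q}\ll\frac x{\log x}+\frac{x(\log Q)^{3/2}}{\sqrt Q}\qquad(x\ge Q^2).
\]
Put $\delta=Q^{-1/3}$. By partial summation,
\[
\sum_m\frac{b_m\log m}{m^{1+\delta}}\ll(\log Q)^2+\int_1^\infty(1+\delta\log x)\frac{dx}{x^{1+\delta}}\ll\frac1\delta,
\]
and trivially $\sum_mb_mm^{-1-\delta}\ll1/\delta$. So the derivative of $L(\lambda,\alpha,1+it+\delta s)$ with respect to $s$ at $s=1$ is bounded by a constant $C$ independent of $t$ and $Q$. Take $f(s)=(C+2)s$. By Cauchy's estimate,
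\[
\max_{|s-1|\le1/2}|L(\lambda,\alpha,1+it+\delta s)-f(s)|\ge1
\]
for every $t$. This holds along a sequence $\delta\to0$, so Theorem \ref{th1}(a) fails. \qed

\end{document}
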